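\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{conjecture}[proposition]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Sph}{\mathbb S}
\newcommand{\1}{\mathbf 1}
\newcommand{\M}{\mathcal M}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\SHS}{\mathcal{SH}^{S^1}\!}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\fr}{\mathrm{fr}}
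\newcommand{\Ztr}{\Z_{\mathrm{tr}}}
\newcommand{\RG}{R\Gamma}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Spec}{Spec}

\title{Voevodsky's slice conjectures via monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give elementary proofs of two conjectures of Voevodsky on slices, first proved by Levine and reproved by Bachmann and Elmanto. We use neither the homotopy coniveau tower nor motivic infinite loop space theory. The zero slice of an $S^1$-spectrum is computed as a colimit of its values on toric local schemes, and there a generic translation and a count of dimensions suffice.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Voevodsky proposed to derive the spectral sequence from motivic cohomology to algebraic $K$-theory from a filtration that exists for formal reasons \cite{Voe02a,Voe02b}. Every motivic spectrum $E$ has a tower
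\[ \cdots\to f_{d+1}E\to f_dE\to\cdots\to E, \]
in which $f_dE$ is the best approximation to $E$ built from $d$-fold Tate twists of smooth schemes. The layers $s_dE$ are the \emph{slices} of $E$, and $S^1$-spectra have a similar tower. He reduced the identification and convergence of the spectral sequence to two statements about a perfect field $k$.

\begin{conjecture}\label{conj:1}
The unit $\1\to H\Z$ of the motivic cohomology spectrum identifies with $\1\to s_0\1$.
\end{conjecture}

\begin{conjecture}\label{conj:2}
The functor $\omega^\infty\colon\SH(k)\to\SHS(k)$ commutes with $f_d$ and $s_d$ for all $d$.
\end{conjecture}

Voevodsky proved the first in characteristic zero \cite{Voe04}. Levine proved both \cite[Theorems 10.5.1 and 9.0.3]{Lev08} using the homotopy coniveau tower, which rests on versions for spectra of Chow's moving lemma and Bloch's localization theorem. The shortest proof known to us is that of Bachmann and Elmanto \cite{BE21}. It assumes the recognition principle for motivic infinite loop spaces \cite{GP21,EHKSY}, and so also strict homotopy invariance and cancellation for framed transfers. It then studies framed Hilbert schemes, and it reaches motivic cohomology through Levine's computation of $s_0\mathrm{KGL}$. Recent work continues to cite these two proofs; see for instance \cite{Mai26}.

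Here we prove both conjectures directly. Apart from formal properties of stabilization, the only theorem of motivic homotopy theory used for Conjecture~\ref{conj:2} is homotopy purity. For Conjecture~\ref{conj:1} we add the fact that $H\Z$ represents motivic cohomology. The effectivity of $H\Z$ comes out of the proof.

The idea is that a map from a variety of dimension less than $r$ to $\PP^r$ misses the origin after a generic translation. This should force $\Omega_T^n(T^r\wedge X_+)$ to have trivial zero slice for $n<r$, and Conjecture~\ref{conj:2} follows formally from that. The obstacle is that in families the set of bad translations is only constructible, and its closure can be too large. We remove it by showing that the zero slice can be computed on toric local schemes, and that these may be blown up at will. After blowing up, any given function is a monomial times a unit, and the bad set is empty.

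Several ingredients have precedents. Blowing up toric strata to control closures is Bloch's idea \cite{Blo94}, developed by Levine \cite{Lev01}. Our formula for $s_0$ is a relative of Levine's formula by semilocal simplices \cite{Lev08}, which Bachmann and Fasel \cite{BF} combined with Suslin's rational contractibility \cite{Sus03} to prove effectivity results. Blow-ups of monoid schemes are studied in \cite{CHWW}, and the link between valuations and birational invariants in \cite{KS15}. The reduction to finite loop functors is in \cite{Voe02b}. In Section~\ref{sec:conj1}, the use of Segal's machine is borrowed from \cite{GP21}, and the appeal to rationality of a space of points from \cite{Voe04,BE21}. What appears to be new is the indexing category of Section~\ref{sec:monomials}, in which invariance under blowing up has a short proof.

\subsection*{Notation and conventions}
The field $k$ is perfect, except in the final two remarks. We work with $\infty$-categories. Sheaves are Nisnevich sheaves, and smooth and \'etale morphisms are of finite type. For a pointed sheaf of sets $Y$, we write $\Sigma^\infty Y$ for the sheafified suspension spectrum, without $\A^1$-localization. Abelian sheaves are viewed as sheaves of Eilenberg--Mac\,Lane spectra.

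Colimits of sheaves of spectra on $\Sm_k$ are computed sectionwise, since descent is an excision condition. Put $G^W(U)=G(W\times U)$. The localization onto the $\A^1$-invariant sheaves $\SHS(k)$ is $L_\mot G=|G^{\Delta^\bullet}|$. Hence $G\mapsto G^W$ preserves colimits and motivic equivalences, and so does
\[ \Omega_T^nG=\fib(G^{\A^n}\to G^{\A^n\setminus0}), \qquad\text{where}\quad T^n=\A^n/(\A^n\setminus0)=\PP^n/(\PP^n\setminus0). \]
We evaluate sheaves on essentially smooth schemes $S$ by continuity. Then $G(S)$ is the cohomology $\RG(S,G)$ of the small Nisnevich site. On that site, cohomology commutes with filtered colimits and equivalences are detected on henselian stalks.

The localizing subcategories $\SHS(k)(d)$ and $\SH(k)^\eff(d)$ are generated by the $T^d\wedge X_+$ with $X\in\Sm_k$, and $f_d$ is the coreflection onto them. For $d<0$ we set $\SHS(k)(d)=\SHS(k)$. The functor $\omega^\infty$ is right adjoint to $\sigma^\infty$, preserves colimits, and is conservative on effective spectra. We have the standard formulas (see \cite{Voe98})
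\begin{equation}\label{eq:stab}
\omega^\infty\sigma^\infty G\simeq\colim_n\Omega_T^n(T^n\wedge G),\qquad
E\simeq\colim_n T^{-n}\wedge\sigma^\infty\omega^\infty(T^n\wedge E).
\end{equation}
That $H\Z$ represents motivic cohomology \cite{Voe98,Voe10} means that for $r\ge0$
\begin{equation}\label{eq:HZ}
\omega^\infty(T^r\wedge H\Z)\simeq L_\mot\Ztr(T^r),\qquad \Ztr(T^r)=\Ztr(\PP^r)/\Ztr(\PP^r\setminus0).
\end{equation}
In particular $\omega^\infty H\Z$ is the constant sheaf $\Z$.

\section{Some combinatorics of monomials}\label{sec:monomials}

\begin{definition}
An object of the category $\M$ is a multiplicative monoid
\[ M=\langle x_1,\dots,x_p,y_1^{\pm1},\dots,y_q^{\pm1}\rangle, \]
consisting of the monomials in these variables and an element $0$. A morphism is a multiplicative map $f$ that preserves $0$ and $1$ and is injective on $\{m: f(m)\ne0\}$.
\end{definition}

The object $\{0,1\}$ is initial, so $\M$ is weakly contractible. Taking the disjoint union of the variables defines a bifunctor $M\otimes N$. Two morphisms $f\colon M\to M'$ and $g\colon M\to M''$ have a product $fg\colon M\to M'\otimes M''$, given by $m\mapsto f(m)\otimes g(m)$.

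\begin{definition}
A morphism $f\colon M\to M'$ \emph{orders} a finite set $A\subset M$ if, of any two elements of $f(A)$, one divides the other. Such morphisms span a full subcategory $R_A\subset M/\M$. A property of morphisms out of $M$ holds \emph{after subdivision} if it holds on $R_A$ for some finite $A$.

A functor $P$ from $\M$ to abelian groups is \emph{negligible} if every $s\in P(M)$ satisfies $f_*s=0$ after subdivision. A functor to spectra is negligible if its homotopy groups are.
\end{definition}

Finitely many properties that hold after subdivision do so simultaneously, by taking the union of the sets $A$.

\begin{lemma}\label{lem:contractible}
The category $R_A$ is weakly contractible.
\end{lemma}

\begin{proof}
Suppose first that $A=\{a,b\}$. If one element divides the other, then $R_A=M/\M$ has an initial object, so assume not. Consider the three full subcategories of $M/\M$ defined by $f(a)\mid f(b)$, by $f(b)\mid f(a)$, and by both conditions. They are closed under postcomposition, so the nerve of $R_A$ is the union of the first two nerves along the third. It suffices to show that each of the three, call it $R$, is weakly contractible.

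Since $a$ and $b$ are not units, $R$ contains the category $R_0$ of morphisms that kill every $x_i$. This has an initial object $z$, the quotient of $M$ by the $x_i$. We connect an arbitrary $f\colon M\to M'$ in $R$ to $z$. Let $I$ be the set of variables killed by $f$.
\begin{itemize}
\item The component of $f$ depends only on $I$. Indeed, let $f'$ be $f$ followed by inverting all variables of $M'$, and let $\eta_I$ kill $I$ and invert the other variables of $M$. Then $f\to f'\leftarrow\eta_I$ is a zigzag in $R$.
\item If $f$ kills $a$ or $b$, then the quotient of $M$ by $I$ lies in $R$, and it maps to both $f$ and $z$.
\item Otherwise, choose a homomorphism $w\colon M\setminus0\to(\N,+)$ with $w(a)=w(b)>0$. One exists because some $x_i$ has larger exponent in $a$ and some $x_j$ has larger exponent in $b$. The morphism $m\mapsto f(m)t^{w(m)}\in M'\otimes\langle t\rangle$ lies in $R$ and kills the same variables as $f$. Setting $t=0$ brings us to the previous case.
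\end{itemize}
So $R$ is connected.

The product $(f,g)\mapsto fg$ is a functor $\mu\colon R\times R\to R$. Both $\mu(-,z)$ and $\mu(z,-)$ factor through the contractible $R_0$. Hence $\mu$ is zero on all homotopy groups based at $(z,z)$. On the other hand, the maps $M'\to M'\otimes M'$, $m\mapsto m\otimes m$, form a natural transformation from $\id_R$ to $f\mapsto\mu(f,f)$. Thus the identity of $|R|$ is homotopic to a map that is zero on homotopy groups, and $|R|$ is contractible.

In general, $R_A$ is the intersection of the $R_{\{a,b\}}$ with $a,b\in A$. If $R\subset M/\M$ is full and closed under postcomposition, then $R\cap R_{\{a,b\}}\to R$ is a weak equivalence by Quillen's Theorem~A, because its comma category under $f$ is $R_{\{f(a),f(b)\}}$. Now intersect one pair at a time.
\end{proof}

\begin{proposition}\label{prop:negligible}
A negligible functor from $\M$ to spectra has colimit zero.
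\end{proposition}

\begin{proof}
By the spectral sequence of a colimit, it suffices to show that $H_*(\M;P)=0$ for a negligible functor $P$ to abelian groups. We argue as for Cartan's acyclicity criterion. Let $F_{M,A}(M')$ be the free abelian group on the morphisms $M\to M'$, modulo those that order $A$. The homology of $F_{M,A}$ is that of the pair $(M/\M,R_A)$, which vanishes by Lemma~\ref{lem:contractible}. Also $F_{M,A}$ is negligible, since a generator $f$ dies under every morphism that orders $f(A)$.

By definition, $P$ is a quotient of a direct sum of functors $F_{M,A}$. The kernel $P'$ is negligible, being a subfunctor of that sum. So $H_0(\M;P)=0$ and $H_{i+1}(\M;P)\cong H_i(\M;P')$, and we conclude by induction on $i$.
\end{proof}

Now fix a finitely generated field $K/k$, and put
\[ S_M=\Spec K[x_1,\dots,x_p,y_1^{\pm1},\dots,y_q^{\pm1}]_{(x_1,\dots,x_p)}. \]
A polynomial is invertible on $S_M$ exactly when some invertible monomial occurs in it. Morphisms of $\M$ cause no cancellation among the terms that they do not kill. So they preserve this condition, and $f\colon M\to M'$ induces $S_{M'}\to S_M$.

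Call the primes $(x_i:i\in I)$ the \emph{monomial points} of $S_M$. For the same reason, the kernel of the ring map induced by $f$ is generated by the variables that $f$ kills. Composing $f$ with quotients of $M'$ by variables, we see that $S_{M'}\to S_M$ preserves monomial points.

If $N=\langle v_1^{\pm1},\dots,v_r^{\pm1}\rangle$, then $S_{M\otimes N}$ is the localization of $S_M\times\A^r$ at the generic point of the closed fiber. Its monomial points are the generic points of the fibers over the monomial points of $S_M$.

\begin{lemma}\label{lem:empty}
With $N$ as above, let $Z\to S_{M\otimes N}$ be of finite type, with no monomial point in its image. Then after subdivision $M\to M'$, the pullback of $Z$ to $S_{M'\otimes N}$ is empty.
\end{lemma}

\begin{proof}
By Chevalley's theorem, the image of $Z$ is a Boolean combination of the zero sets of finitely many polynomials $g_j$. Let $A$ consist of the monomials of $M$ that occur in them, and let $f$ order $A$. If $(f\otimes\id)(g_j)$ is nonzero, one of its terms divides all the others, so it is a monomial times a unit.

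Therefore, whether a prime of $S_{M'\otimes N}$ lies over the image of $Z$ depends only on which variables it contains. If some prime does, then so does a monomial point. This is impossible, since monomial points map to monomial points.
\end{proof}

\begin{example}
Let $M=\langle x_1,x_2\rangle$ and $\varphi=x_1/x_2$, defined where $x_2\ne0$. The zero locus of the generic translate $\varphi+v$ contains no monomial point, yet its closure contains the closed point of $S_{M\otimes N}$. The locus disappears once $\{x_1,x_2\}$ is ordered, that is, after blowing up the origin.
\end{example}

\section{A formula for the zero slice}

For a sheaf of spectra $G$ on $\Sm_k$, define
\[ \Pi G=\colim_{M\in\M}G(S_M). \]
The functor $\Pi$ preserves colimits. Given $N\in\M$ and a morphism $a\colon S_N\to\A^q$, we get a map
\[ e_a\colon\Pi(G^{\A^q})\longrightarrow\colim_MG(S_{M\otimes N})\longrightarrow\Pi G. \]
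The first arrow is restriction along $S_{M\otimes N}\to\A^q\times S_M$, and the second is induced by the functor $-\otimes N$.

\begin{lemma}\label{lem:basics}
\begin{enumerate}
\item The functor $\Pi$ inverts motivic equivalences, and every $e_a$ is inverse to the canonical map $c\colon\Pi G\to\Pi(G^{\A^q})$.
\item If $U'\subset U$ is a dense open subscheme of a smooth scheme, then $L_\mot\Sigma^\infty(U/U')\in\SHS(k)(1)$.
\item If $F\in\SHS(k)$ and $\Omega_TF=0$, then $F$ inverts dense open immersions and $\Pi F\simeq F(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The natural transformation $M\to M\otimes N$ shows that $e_ac\simeq\id$. Likewise, a morphism $g\colon N\to N'$ gives a homotopy $e_a\simeq e_{g(a)}$. Take $q=1$ and use the morphisms out of $\langle x\rangle$ given by $x\mapsto0$, $x\mapsto y$ and $x\mapsto y^{-1}$. We get
\[ e_0\simeq e_{x/(1+x)}\simeq e_{y/(1+y)}\simeq e_{1/(1+x)}\simeq e_1. \]
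So $\Pi$ identifies $\A^1$-homotopic maps. As $G\to G^{\A^q}$ is an $\A^1$-homotopy equivalence, $c$ is an equivalence for all $q$. It follows that $\Pi G\simeq\Pi|G^{\Delta^\bullet}|$.

(2) Since $k$ is perfect, $U\setminus U'$ has a finite filtration by closed subsets whose successive differences $X$ are smooth, with trivial normal bundles of ranks $j\geq1$. By homotopy purity \cite[Theorem 3.2.23]{MV99}, $U/U'$ is an iterated extension of the corresponding $T^j\wedge X_+$.

(3) The first claim follows from (2). Together with $\A^1$-invariance, it shows that $F(K)\to F(S_M)$ is an equivalence for all $M$. Now use that $\M$ is weakly contractible.
\end{proof}

In particular, $\Pi$ sends the constant sheaf on a spectrum to that spectrum. The next lemma lets us impose general position on sections.

\begin{lemma}\label{lem:move}
Let $W\in\Sm_k$, and let $Y$ be a pointed sheaf of sets on $\Sm_k$. Suppose given pointed subsheaves $Y_M$ of the restrictions of $Y$ to the small sites of the $W\times S_M$, stable under pullback along morphisms of $\M$. Suppose that every section of $Y$ over an \'etale $W\times S_M$-scheme pulls back into $Y_{M'}$ after subdivision $M\to M'$. Then
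\[ \colim_M\RG(W\times S_M,\Sigma^\infty Y_M)\xrightarrow{\ \simeq\ }\Pi\big((\Sigma^\infty Y)^W\big). \]
The same holds for abelian sheaves, with $\Sigma^\infty$ omitted.
\end{lemma}

\begin{proof}
The cofiber is the colimit of $M\mapsto\RG(W\times S_M,\Sigma^\infty(Y/Y_M))$. Cohomology commutes with filtered colimits, so each homotopy class of this spectrum comes from a subsheaf of $Y/Y_M$ generated by finitely many sections. After subdivision, that subsheaf maps to the base point of $Y/Y_{M'}$. Hence the functor is negligible, and Proposition~\ref{prop:negligible} applies. The abelian case is identical.
\end{proof}

The hypothesis on a section may be checked on a finite Nisnevich cover of its domain.

\begin{proposition}\label{prop:vanishing}
Let $W,X\in\Sm_k$ with $\dim W<r$, and let $G$ be $\Sigma^\infty(T^r\wedge X_+)$ or $\Ztr(T^r)$. Then $\Pi(G^W)=0$.
\end{proposition}

\begin{proof}
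In the first case, put $Y=(\PP^r/\PP^{r-1})\wedge X_+$, where $\PP^{r-1}$ is the hyperplane at infinity. This hyperplane is an $\A^1$-deformation retract of $\PP^r\setminus0$, so the projection $\Sigma^\infty Y\to G$ is a motivic equivalence.

Translation by $\A^r$ acts on $\PP^r$ and preserves $\PP^{r-1}$. Acting and then projecting gives a map $\Sigma^\infty Y\to G^{\A^r}$, whose value at $0\in\A^r$ is the projection. Let $N=\langle v_1^{\pm1},\dots,v_r^{\pm1}\rangle$, and let $v\colon S_N\to\A^r$ be the generic point. By Lemma~\ref{lem:basics}(1), the composite
\[ \theta\colon\Pi\big((\Sigma^\infty Y)^W\big)\longrightarrow\Pi(G^{W\times\A^r})\xrightarrow{\ e_v\ }\Pi(G^W) \]
is an equivalence. It is induced by the operation $\varphi\mapsto\varphi+v$, which takes sections of $Y$ over an \'etale $W\times S_M$-scheme $U$ to sections of $T^r\wedge X_+$ over $U\times_{S_M}S_{M\otimes N}$. Let $Y_M$ be the subsheaf of sections that this operation sends to the base point. If Lemma~\ref{lem:move} applies to the $Y_M$, then $\theta$ is also null, and we are done.

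Locally, a section of $Y$ is the base point or comes from a morphism $(\varphi,g)\colon U\to\PP^r\times X$. Let $Z\subset U\times_{S_M}S_{M\otimes N}$ be the closed subscheme where $\varphi+v=0$. Suppose a point of $Z$ lies over a monomial point. Let $w\in U$ and $s\in S_M$ be its images. Then $v_1,\dots,v_r$ are algebraically independent over $\kappa(s)$, and they lie in $\kappa(w)$ because $v=-\varphi(w)$. But $\kappa(w)$ has transcendence degree at most $\dim W<r$ over $\kappa(s)$, a contradiction. By Lemma~\ref{lem:empty}, $Z$ becomes empty after subdivision, which means that the section pulls back into $Y_{M'}$.

In the second case, take $Y=\Ztr(\PP^r)/\Ztr(\PP^{r-1})$. The retraction and the translations act as before. A section is locally a finite correspondence from $U$ to $\PP^r$. Its support $\Gamma$ is finite over $U$, and the support of any pullback lies in the preimage of $\Gamma$. So the same argument applies, with the projection $\Gamma\to\PP^r$ in place of $\varphi$.
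\end{proof}

\begin{corollary}\label{cor:formula}
For $G\in\SHS(k)$ there is a natural equivalence $\Pi G\simeq(s_0G)(K)$. Moreover, $s_0G=0$ if and only if $\Pi G=0$ for every $K$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:vanishing} with $W=\Spec k$ and $r=1$ shows that $\Pi$ kills the generators of $\SHS(k)(1)$. Hence $\Pi G\simeq\Pi s_0G$. Since $\Omega_Ts_0G=0$, both claims follow from Lemma~\ref{lem:basics}(3).
\end{proof}

\section{Proof of Conjecture~\ref{conj:2}}

\begin{proposition}\label{prop:criterion}
An object $G\in\SHS(k)$ lies in $\SHS(k)(d)$ if and only if $s_0\Omega_T^nG=0$ for $0\le n<d$.
\end{proposition}

\begin{proof}
The functor $\Pi\Omega_T^n$ preserves colimits. For $n<d$ it kills $T^d\wedge X_+$, by Proposition~\ref{prop:vanishing} with $W=\A^n$ and $W=\A^n\setminus0$. So the condition is necessary, by Corollary~\ref{cor:formula}.

Conversely, suppose it holds for $G$. It also holds for $f_dG$, and hence for the cofiber $F$ of $f_dG\to G$. By construction $\Omega_T^dF=0$. If $\Omega_T^{n+1}F=0$ for some $0\le n<d$, then $\Omega_T^nF$ is right orthogonal to $\SHS(k)(1)$, so $\Omega_T^nF\simeq s_0\Omega_T^nF=0$. Descending induction gives $F=0$.
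\end{proof}

\begin{theorem}\label{thm:slices}
For all $d\in\Z$ we have $\omega^\infty(\SH(k)^\eff(d))\subset\SHS(k)(d)$, and $\omega^\infty$ commutes with $f_d$ and $s_d$.
\end{theorem}

\begin{proof}
For the inclusion we may assume $d>0$. By Proposition~\ref{prop:criterion}, $\Omega_T^n$ maps $\SHS(k)(n+d)$ into $\SHS(k)(d)$. The first formula in \eqref{eq:stab} then shows that $\omega^\infty\sigma^\infty(T^d\wedge X_+)\in\SHS(k)(d)$. The inclusion follows because $\omega^\infty$ preserves colimits.

By adjunction, $\omega^\infty$ also takes the right orthogonal of $\SH(k)^\eff(d)$ to the right orthogonal of $\SHS(k)(d)$. So it commutes with $f_d$, and therefore with $s_d$.
\end{proof}

\begin{corollary}\label{cor:effective}
The spectrum $H\Z$ is effective.
\end{corollary}

\begin{proof}
Propositions~\ref{prop:vanishing} and~\ref{prop:criterion} give $L_\mot\Ztr(T^r)\in\SHS(k)(r)$. By \eqref{eq:HZ}, the second formula in \eqref{eq:stab} expresses $H\Z$ as a colimit of effective spectra.
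\end{proof}

\section{Proof of Conjecture~\ref{conj:1}}\label{sec:conj1}

When source and target have the same dimension, a generic perturbation no longer misses the origin, but it meets the origin transversally. This gives the following bound.

\begin{proposition}\label{prop:retract}
For $n\ge1$, the spectrum $\Pi\Omega_T^n\Sigma^\infty T^n$ is a retract of the Eilenberg--Mac\,Lane spectrum $\Z$.
\end{proposition}

\begin{proof}
Put $G=\Sigma^\infty T^n$ and $Q=(\PP^1)^n$, and let $u=(u_1,\dots,u_n)$ be the coordinates on $\A^n\subset Q$. By excision, $\Omega_T^nG=\fib(G^Q\to G^{Q\setminus0})$. The resulting map
\[ \rho\colon\Pi\Omega_T^nG\to\Pi(G^Q) \]
has a retraction, because $Q_+\to Q/(Q\setminus0)\simeq(\PP^1)^{\wedge n}$ splits in $\SHS(k)$. We will factor $\rho$ through $\Z$.

A section of $T^n$ over $U$ is a closed subscheme $Z\subset U$ together with $n$ Nisnevich germs of functions along $Z$ that generate its ideal. This is Voevodsky's lemma \cite[\S3]{GP21}, and it is immediate on henselian stalks. For $U$ \'etale over $Q\times S$, call the section \emph{transverse} if $Z$ is \'etale over $S$. Call it \emph{bounded} if $Z$ maps into a closed subset of $Q\times S$ that is finite over $S$. Let $B_M$ be the sheaf of transverse bounded sections on the small site of $Q\times S_M$.

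\smallskip
\emph{Step 1: $\rho$ factors through $\colim_M\RG(Q\times S_M,\Sigma^\infty B_M)$.}
Let $Y=\PP^n/\PP^{n-1}$, and let $N$ have invertible variables $v_i$ and $b_{ij}$, for $1\le i,j\le n$. As in Proposition~\ref{prop:vanishing}, the operation $\varphi\mapsto\varphi+v+bu$ on sections over \'etale $\A^n\times S_M$-schemes induces an equivalence
\[ \theta\colon\Pi\Omega_T^n\Sigma^\infty Y\to\Pi\Omega_T^nG. \]
Let $Y_M$ consist of the sections that the operation sends into $B_{M\otimes N}$. It suffices to check the hypothesis of Lemma~\ref{lem:move} for these subsheaves. Indeed, that lemma for $W=\A^n$ and $W=\A^n\setminus0$ then factors $\theta$ through the cohomology of the $\Sigma^\infty B_M$ with support in $0\times S_M$, and we forget the support.

So let $\varphi\colon U\to\PP^n$ be a morphism, and let $Z\subset U\times_{S_M}S_{M\otimes N}$ be the zero scheme of $\varphi+v+bu$. It is \'etale over $S_{M\otimes N}$ away from the closed subscheme $Z'$ where $\det(\partial\varphi/\partial u+b)=0$. Over a monomial point $s\in S_M$, the pairs $(w,b)\in\varphi^{-1}(\A^n)_s\times\A^{n^2}$ at which this determinant vanishes form a scheme of dimension less than $n+n^2$. The equation $v=-\varphi(w)-bu(w)$ determines $v$, so this scheme does not dominate the space of all $(v,b)$. Hence $Z'$ has no point over a monomial point. By Lemma~\ref{lem:empty}, the section becomes transverse after subdivision.

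We have also seen that the fibers of $Z$ over monomial points are finite. Thus the image of $u_i\colon Z\to\A^1\times S_{M\otimes N}$ contains no generic point of a fiber over a monomial point. Apply Lemma~\ref{lem:empty} with $u_i$ as one more invertible variable. After subdivision, the image of $u_i$ contains no generization of the generic point $\xi$ of the closed fiber of $\A^1\times S_{M'\otimes N}$. The image is constructible, so its closure in $\PP^1\times S_{M'\otimes N}$ misses $\xi$. This closure is proper with finite closed fiber over a local base, and hence finite. The product of these $n$ closures shows that the section is bounded.

\smallskip
\emph{Step 2: passing to configurations.}
For a finite pointed set $J$, let $C(J)$ be the sheaf on $\Sm_k$ whose sections over $U$ are the transverse sections of $T^n\wedge J$ over $Q\times U$. Such a section consists of disjoint closed subschemes $Z_j\subset Q\times U$ for $j\in J\setminus *$, finite \'etale over $U$, with germs of $n$ defining equations. For a functor $\Phi$ from finite pointed sets to a cocomplete stable category, with $\Phi(*)=0$, write
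\[ \Phi(\Sph)=\colim_m\Sigma^{-m}|\Phi(S^m)| \]
for Segal's construction. The natural maps $\Sigma^\infty C(J)\to G^Q\wedge J$ induce $\alpha\colon(\Sigma^\infty C)(\Sph)\to G^Q$.

Let $p\colon Q\times S_M\to S_M$ be the projection, and put $C_M(J)=p_*(B_M\wedge J)\subset C(J)|_{S_M}$. The same construction gives maps
\[ \alpha_M\colon(\Sigma^\infty C_M)(\Sph)\to Rp_*\Sigma^\infty B_M, \]
natural in $M$ and compatible with $\alpha$. We claim that they are equivalences.

The sheaf $B_M$ is a filtered union of subsheaves supported on closed subsets $D$ finite over $S_M$, so we may replace it by one of these. Over a henselian local base, $D$ splits into finitely many henselian local schemes. Let $B_z$ denote the corresponding stalks. The stalk of $\alpha_M$ is then
\[ \colim_m\Sigma^{-m}\Sigma^\infty\prod_z(B_z\wedge S^m)\longrightarrow\bigoplus_z\Sigma^\infty B_z. \]
This is an equivalence, because the inclusion of the wedge in the product is $(2m-1)$-connected. By Step 1, $\rho$ therefore factors through $\Pi(\Sigma^\infty C)(\Sph)$.

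\smallskip
\emph{Step 3: $\Pi(\Sigma^\infty C)(\Sph)\simeq\Z$.}
The degrees $d=(d_j)$ of the $Z_j$ give a map from $C(J)$ to the constant sheaf $\N[J]=\N^{J\setminus*}$, natural in $J$. We show that each fiber $C_d$ satisfies $\Pi\Sigma^\infty_+C_d\simeq\Sph$. This suffices, since $|\N[S^m]|\simeq K(\Z,m)$ for $m\ge1$.

Let $H_d$ classify the disjoint subschemes $Z_j$ together with bases of their conormal bundles $\Omega^1_Q|_{Z_j}$. It is the quotient, by a free action of $\prod_j\Sigma_{d_j}$, of an open subset of a power of the frame bundle of $\Omega^1_Q$. So it is smooth and irreducible.

The map $C_d\to H_d$ is locally surjective, since a conormal basis lifts to equations. Pull it back along any $U\to H_d$ that has a lift $\varphi_0$. By Nakayama's lemma, the formula $(1-t)\varphi+t\varphi_0$ defines an $\A^1$-deformation retraction of the pullback onto $U$. As $H_d$ is the colimit of such $U$ and colimits are universal, $C_d\to H_d$ is a motivic equivalence.

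Finally, $H_d$ is rational. On the nonempty open subset where each $Z_j$ lies in $\A^n$ and $u_1$ embeds it in $\A^1$, a point is given by the following data for each $j$: a monic polynomial in $u_1$ of degree $d_j$, and polynomials of degree less than $d_j$ for the other $n-1$ coordinates and the $n^2$ entries of the basis. These data are subject only to open conditions. Lemma~\ref{lem:basics}(2) and Corollary~\ref{cor:formula} now give $\Pi\Sigma^\infty_+H_d\simeq\Sph$.
\end{proof}

\begin{theorem}\label{thm:zero}
Let $E\in\SH(k)$ be effective with $\omega^\infty E\simeq\Z$, and let $\iota\colon\1\to E$ correspond to $1\in\Z$. Then $\iota$ identifies with $\1\to s_0\1$.
\end{theorem}

\begin{proof}
By \eqref{eq:stab}, the map $\Pi\omega^\infty\iota$ is the colimit of maps
\[ \Pi\Omega_T^n\Sigma^\infty T^n\to\Pi\omega^\infty E=\Z. \]
Each sends the class of the identity of $T^n$ to $1$, and each source is a retract of $\Z$ by Proposition~\ref{prop:retract}. So each is an equivalence. This holds for all $K$, so $s_0\omega^\infty\iota$ is an equivalence by Corollary~\ref{cor:formula}.

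By Theorem~\ref{thm:slices}, $\omega^\infty s_0\iota$ is an equivalence, and $\omega^\infty f_1E\simeq f_1\Z=0$. Since $\omega^\infty$ is conservative on effective spectra, we obtain $s_0\1\simeq s_0E\simeq E$.
\end{proof}

\begin{proof}[Proof of Conjecture~\ref{conj:1}]
Apply Theorem~\ref{thm:zero} to $H\Z$, using Corollary~\ref{cor:effective} and \eqref{eq:HZ}.
\end{proof}

We close by recovering the two framed statements of \cite[Theorem 4.1]{BE21}, which are made over an arbitrary field. These concern framed objects, so they require facts from that theory. Nothing above depends on them.

\begin{remark}
The map $\1\to\Sigma^\infty_\fr\Z$ identifies with $\1\to s_0\1$. Over a perfect field, the recognition principle \cite[Theorem 3.5.14]{EHKSY} says that $\Sigma^\infty_\fr\Z$ is very effective with infinite loop space $\Z$, so Theorem~\ref{thm:zero} applies. The general case follows by essentially smooth base change from the prime field, which preserves both $s_0$ \cite[Lemma B.1]{BH21} and $\Sigma^\infty_\fr\Z$ \cite[Lemma 20]{Hoy21}.
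\end{remark}

\begin{remark}
The degree map $\mathcal{FS}\mathrm{yn}^\fr\to\N$ is a birational equivalence of framed motivic spaces. This is an intermediate step in \cite{BE21} which our proof bypasses, but Step 3 also shortens the argument given there.

By \cite[Corollary 2.3.25 and \S5.1]{EHKSY}, the free framed space on a smooth quasi-projective $X$ is motivically equivalent to $\colim_n\coprod_d\mathrm{Hilb}^\fr_d(\A^n,X)$. Each term is smooth over the smooth Hilbert scheme of finite local complete intersections in $\A^n$. The \'etale subschemes are dense in the latter, as one sees by adding a general affine function to local equations. Over them, $\mathrm{Hilb}^\fr_d(\A^n,X)$ is the quotient by $\Sigma_d$ of a dense open subset of $(\A^n\times\mathrm{GL}_n\times X)^d$. Two facts follow: dense open subschemes of $X$ induce dense open immersions of these Hilbert schemes, and for $X=\Spec k$ they are rational, by the coordinates of Step 3.

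The functor that forgets transfers is conservative, preserves sifted colimits, and turns finite sums into products \cite[\S3.2]{EHKSY}. By the first fact it therefore preserves birational equivalences. It also preserves birationally local objects, so it commutes with birational localization and detects birational equivalences. The second fact now proves the claim.
\end{remark}

\end{document}
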